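\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Large values of cusp forms on $\GL_n$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the Brumley--Templier lower bound for the sup norm of Hecke--Maass cusp forms on congruence quotients of $\GL_n$. A Vandermonde determinant replaces Stade's formula, one integration by parts replaces the decay estimates for Whittaker functions, and Minkowski's theorem replaces the analytic theory of Rankin--Selberg $L$-functions.
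\end{abstract}

\subjclass[2020]{Primary 11F70. Secondary 22E30}
\keywords{Sup norms, Maass forms, Whittaker functions, Kirillov model}

\maketitle
\tableofcontents

A cusp form on a non-compact locally symmetric space tends to zero at infinity, but it can become very large on the way there. On a fixed compact subset of a $d$-dimensional manifold, an $L^2$-normalized eigenfunction with Laplace eigenvalue $\lambda$ is $O(\lambda^{(d-1)/4})$. For the spaces attached to $\GL_n$ this exponent is quadratic in $n$. Brumley and Templier \cite{BT} discovered that high in the cusp, Hecke--Maass forms reach a power of $\lambda$ whose exponent is cubic in $n$.

Their proof rests on three quantitative results. These are Stade's evaluation of the archimedean Rankin--Selberg integral \cite{Stade}, a decay estimate for Whittaker functions that is uniform in the spectral parameter \cite[Proposition 5.1]{BT}, and Li's bound for Rankin--Selberg $L$-functions at $s=1$ \cite{Li}. In this article we prove their theorem without any of the three. We need no formula for the archimedean Whittaker function, and we never continue an $L$-function beyond its half-plane of convergence.

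\section{Statement of results}

Fix $n\ge2$ and let $S_n=\mathrm{PGL}_n(\R)/\mathrm{PO}(n)$. Put
\[
N=\sum_{j=1}^{n-1}j,\qquad h=\sum_{j=1}^{n-1}j(n-j),\qquad c(n)=\frac{h-N}{2}=\frac{n(n-1)(n-2)}{12}.
\]
We write a tempered spectral parameter as $i\mu$, where $\mu=\diag(\mu_1,\dots,\mu_n)$ is real and traceless. With $T=1+\|\mu\|$, the Laplace eigenvalue satisfies $\lambda\asymp T^2$. Our regularity assumption is that, for a fixed $\kappa>0$,
\begin{equation}\label{reg}
|\mu_j-\mu_l|\ge\kappa\|\mu\|\qquad(j\ne l).
\end{equation}

\subsection{Large values of cusp forms}
The following is \cite[Theorem 1.1]{BT}.

\begin{thm}\label{global}
Let $\Gamma$ be a congruence subgroup of $\GL_n(\Z)$ and let $\varepsilon>0$. Every Hecke--Maass cusp form $f$ on $\Gamma\backslash S_n$ whose spectral parameter $i\mu$ obeys \eqref{reg} satisfies
\[
\|f\|_\infty\gg_{\Gamma,\kappa,\varepsilon}\lambda^{\frac{c(n)}2-\varepsilon}\|f\|_2 .
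\]
\end{thm}

In \cite{BT} the hypothesis is written $i\mu\in\sqrt\lambda\,\Omega$, for a fixed bounded set $\Omega$ of regular parameters. This set is understood to stay away from the walls, as is required in \cite[\S5.3]{BT}. Condition \eqref{reg} expresses this, and it is the form in which the theorem is quoted in \cite{BHM}. We do not assume that $f$ is a newform.

\subsection{Large values of Whittaker functions}
As in \cite{BT}, the large values come from the Whittaker function. Its $L^2$-norm is defined in \S\ref{s:whittaker}.

\begin{thm}\label{local}
Suppose that $\mu$ obeys \eqref{reg} and that $T$ is large enough in terms of $n$ and $\kappa$. The spherical Whittaker function $W$ with parameter $i\mu$ satisfies
\[
\|W\|_\infty\gg_{n,\kappa}T^{c(n)}\|W\|_2 .
\]
\end{thm}

This is the $\mathrm{PGL}_n$ case of \cite[Theorem 1.4]{BT}. The unconditional argument given there loses a factor $T^\varepsilon$, which ours does not. Complementary upper bounds are due to Blomer, Harcos and Maga \cite{BHM} and to Felber and T\'oth \cite{FT}. The latter show that the exponent $c(n)$ is optimal up to $O(n)$. Both papers sharpen the decay estimate of \cite{BT}, by means of Stade's recursive integral formula. We do not discuss the results of \cite{BT} on other groups or on caustics.

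\section{Outline of proofs}

\subsection{Proof sketch of Theorem \ref{global}}
We keep the plan of \cite{BT}, which goes back to \cite{Templier}. A cusp form is at least as large as its Whittaker period, and the Rankin--Selberg integral compares their $L^2$-norms.

We use this integral only at the points $s=1+\eta$ and $s=1+2\eta$. By Minkowski's theorem it is essentially increasing in $s$. On the other hand, once the small primes are removed, the $L$-function at the first point is at least the square of its value at the second. These two facts force the $L$-function to be small.

\subsection{Proof sketch of Theorem \ref{local}}
Let $\Psi(s)$ be the integral of $|W|^2|\det|^{s-1}$ in the Kirillov model. From \cite[\S5.3]{BT} we take the idea of comparing $\Psi(s)$, for large $s$, with the volume of the region where all simple roots are $O(T)$. One has to know that this region carries much of $\Psi(s)$, and that $\Psi(s)$ is large.

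The first point holds because $W$ solves a Schr\"odinger equation, and potential energy cannot exceed total energy. For the second, we observe that multiplication by $\det$ in the Kirillov model is the action of an element $D$ of the enveloping algebra. The norm of $DW$ can therefore be computed in the induced model, where its leading term is a multiple of $\prod_{j<l}|\mu_j-\mu_l|$.

\section{Notation and preliminaries}

Apart from the basic theory of automorphic representations, we quote the three facts (A), (B) and (C) below. None of them is an estimate in $\mu$. The first two are also used in \cite{BT}. The third serves only to treat arbitrary level.

\subsection{Basic notation}
Let $G=\GL_n(\R)$ and $K=\mathrm O(n)$. The Lie algebra $\g$ of $G$ has the basis $E_{jl}$ of matrix units, and it acts on functions by right differentiation. Let $U$ be the upper triangular unipotent subgroup, with its character $\psi(u)=\exp(2\pi i\sum_j u_{j,j+1})$. Let $P$ be the stabilizer of the row vector $e_n=(0,\dots,0,1)$. For $y=(y_1,\dots,y_{n-1})$ put
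\[
a(y)=\diag(y_1\cdots y_{n-1},\,y_2\cdots y_{n-1},\,\dots,\,y_{n-1},\,1),\qquad \delta(y)=\prod_j|y_j|^{j(n-j)},
\]
so that $\det a(y)=\prod_jy_j^{\,j}$. Compact groups have volume one. Implied constants may depend on $n$, $\kappa$, $\Gamma$ and the real parameters $s,s',\eta$, but never on $\mu$ or $f$.

\subsection{Whittaker models}\label{s:whittaker}
Write the Iwasawa decomposition as $g=ue^{H(g)}k$ with $H(g)$ diagonal, and let $\rho=\frac12\diag(n-1,n-3,\dots,1-n)$. The irreducible unitary principal series $\pi_\mu$ is generated under right translation by the unit vector
\[
v_\mu(g)=\exp\tr\big((\rho+i\mu)H(g)\big),
\]
and its norm is that of $L^2(K)$. Its Whittaker model is a $G$-equivariant embedding $v\mapsto W_v$ of the smooth vectors into the smooth functions on $G$ with $W_v(ug)=\psi(u)W_v(g)$.

\medskip
\noindent\textbf{(A) The Kirillov norm} (\cite{JS}, \cite[Corollary 10.4]{Baruch}). \emph{The integral $\|W_v\|_2^2=\int_{U\backslash P}|W_v|^2$ converges and equals $C\|v\|^2$, where $C>0$ does not depend on the smooth vector $v\in\pi_\mu$.}
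\medskip

The spherical Whittaker function $W$ is any non-zero multiple of $W_{v_\mu}$. With a suitable normalization of the measure on $U\backslash P$, we set
\begin{equation}\label{Psi}
\Psi(s)=\int_{U\backslash P}|W(g)|^2|\det g|^{s-1}dg=\int_{\R_{>0}^{n-1}}|W(a(y))|^2\,|\det a(y)|^s\,\frac{d^\times y}{\delta(y)}.
\end{equation}
Thus $\Psi(1)=\|W\|_2^2$.

\subsection{Rankin--Selberg integrals}
Fix an open subgroup $K_{\rm f}\subset\GL_n(\widehat\Z)$ with $\det K_{\rm f}=\widehat\Z^\times$ and $K_{\rm f}\cap\SL_n(\Z)\subset\Gamma$. It contains a principal congruence subgroup, say of level $q$. For instance, if $\Gamma\supset\Gamma(q)$, one can take the matrices congruent to $\diag(*,1,\dots,1)$ modulo $q$. By strong approximation, $f$ lifts to a function $\phi$ on
\[
\GL_n(\Q)\R_{>0}\backslash\GL_n(\A)/\mathrm{SO}(n)K_{\rm f},
\]
with $\|\phi\|_\infty=\|f\|_\infty$ and $\|\phi\|_2\asymp\|f\|_2$. The Hecke condition is that $\phi$ be an eigenfunction of the Hecke operators at all $p\nmid q$. By strong multiplicity one, $\phi$ then generates an irreducible cuspidal representation $\pi$. Its component $\pi_\infty$ is $\pi_\mu$ or $\pi_\mu\otimes\operatorname{sgn}(\det)$.

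Extend $\psi$ to the standard character of $U(\Q)\backslash U(\A)$, and let
\[
W_\phi(g)=\int_{U(\Q)\backslash U(\A)}\phi(ug)\overline{\psi(u)}\,du,
\]
the quotient having volume one. Let $\Sigma$ be a finite set of primes containing those dividing $q$. Write $\Q_\Sigma=\prod_{p\in\Sigma}\Q_p$ and $\Z_\Sigma=\prod_{p\in\Sigma}\Z_p$. Uniqueness of Whittaker models and of spherical vectors gives
\[
|W_\phi(g)|=|W(g_\infty)|\,|W_\Sigma(g_\Sigma)|\prod_{p\notin\Sigma}|W_p(g_p)|.
\]
Here $W_p$ is spherical with $W_p(1)=1$, and $W_\Sigma\ne0$ lies in the Whittaker model of $\bigotimes_{p\in\Sigma}\pi_p$. In particular
\begin{equation}\label{period}
\|W\|_\infty\|W_\Sigma\|_\infty\le\|f\|_\infty .
\end{equation}
In analogy with \eqref{Psi}, put
\[
\Psi_\Sigma(s)=\int_{(\Q_\Sigma^\times)^{n-1}}\int_{\GL_n(\Z_\Sigma)}|W_\Sigma(a(y)k)|^2\,|\det a(y)|^s\,dk\,\frac{d^\times y}{\delta(y)}.
\]
For $W'$ in the Whittaker model of a single $\pi_p$, define $\Psi_p(s,W')$ in the same way.

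Finally, for $g\in\GL_n(\A)$, let $\Lambda_g$ be the lattice $(\Q^n\cap\widehat\Z^ng_{\rm f}^{-1})g_\infty\subset\R^n$, rescaled to have covolume one. Its Epstein zeta function $E(g,s)=\sum_{0\ne x\in\Lambda_g}\|x\|^{-ns}$ is the spherical mirabolic Eisenstein series.

\medskip
\noindent\textbf{(B) Unfolding} (\cite[\S\S2, 4]{JS}). \emph{For real $s>1$,}
\begin{equation}\label{unfold}
I(s):=\int_{\GL_n(\Q)\R_{>0}\backslash\GL_n(\A)}|\phi(g)|^2E(g,s)\,dg=C_n\,\zeta_\Sigma(ns)\,\Psi(s)\,\Psi_\Sigma(s)\,L^\Sigma(s).
\end{equation}
\emph{Here $C_n>0$ depends only on $n$, we write $\zeta_\Sigma(s)=\prod_{p\in\Sigma}(1-p^{-s})^{-1}$, and in terms of the Satake matrices $\alpha_p$ of $\pi$,}
\begin{equation}\label{logL}
\log L^\Sigma(s)=\sum_{p\notin\Sigma}\sum_{m\ge1}\frac{|\tr\alpha_p^m|^2}{m\,p^{ms}}.
\end{equation}
\emph{All these integrals and series converge for $s>1$, as do the integrals $\Psi_p(s,W')$.}

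\medskip
\noindent\textbf{(C) Uniform admissibility} (\cite{Bernstein}). \emph{Let $J$ be a compact open subgroup of $\GL_n(\Q_p)$. The dimension of the space of $J$-fixed vectors in an irreducible admissible representation is bounded in terms of $J$ alone.}

\section{Reduction to local estimates}

In this section we deduce Theorem \ref{global} from Theorem \ref{local} and Proposition \ref{energy}. These two results are proved afterwards, and independently.

\subsection{The small primes}

\begin{lem}\label{small}
For $s,s'>1$ we have $\Psi_\Sigma(s)\asymp_\Sigma\Psi_\Sigma(s')\ll_\Sigma\|W_\Sigma\|_\infty^2$.
\end{lem}

\begin{proof}
For $p\in\Sigma$ let $r=\max(1,\operatorname{ord}_pq)$ and $J=1+p^rM_n(\Z_p)$. Let $V$ be the space of $J$-fixed vectors in the Whittaker model of $\pi_p$. It is stable under $\GL_n(\Z_p)$, and $W_\Sigma$ belongs to it as a function of $g_p$.

For $m\in\Z^{n-1}$ put $a_m=a(p^{m_1-r},\dots,p^{m_{n-1}-r})$. The character $u\mapsto\psi(a_mua_m^{-1})$ of $J\cap U(\Q_p)$ is trivial exactly when $m\ge0$, meaning that all $m_j\ge0$. So the elements of $V$ vanish at every other $a_m$, and the integral $\Psi_\Sigma$ is supported on $|y_j|_p\le p^r$. At $s=n$ its weight is $\prod_j|y_j|^{j^2}$, whence $\Psi_\Sigma(n)\ll\|W_\Sigma\|_\infty^2$.

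By Fubini's theorem, it remains to show that $\Psi_p(s,W')\asymp\Psi_p(s',W')$ uniformly for $W'\in V$. We have $\Psi_p(s,W')\asymp F(p^{-s})$, where
\[
F(z)=\int_{\GL_n(\Z_p)}\sum_{m\ge0}|W'(a_mk)|^2\prod_j\big(p^{j(n-j)}z^j\big)^{m_j}\,dk .
\]
We claim that $F$ is a rational function of bounded degree. Let $t_j=\diag(p1_j,1_{n-j})$, and define $B_j:V\to V$ by $(B_jW')(g)=\int_JW'(gkt_j)\,dk$. Write $J=(J\cap U(\Q_p))J^-$, where $J^-$ is the lower triangular part of $J$. Since $t_j^{-1}J^-t_j\subset J$, for $m\ge0$ we get
\[
(B_jW')(a_m)=\int_{J\cap U(\Q_p)}W'(a_mut_j)\,du=W'(a_mt_j).
\]
Hence $W'(a_m)=(B_1^{m_1}\cdots B_{n-1}^{m_{n-1}}W')(a_0)$ for all $W'\in V$ and $m\ge 0$. Summing geometric series, we see that $F$ is a matrix coefficient of the operator
\[
\prod_j\big(1-p^{j(n-j)}z^j\,B_j\otimes\overline{B_j}\big)^{-1}
\]
on $V\otimes\overline V$. The claim follows from Cramer's rule and (C).

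Write $F=F_1/F_2$ in lowest terms, with $F_2(0)=1$. By (B) the series $F$ converges for $|z|<1/p$. So $F_2$ is a product of boundedly many factors $1-\beta z$ with $|\beta|\le p$, and $|F_2|\asymp1$ on the circle $|z|=p^{-s}$. As $F$ has non-negative coefficients,
\[
F(p^{-s})=\max_{|z|=p^{-s}}|F(z)|\asymp\max_{|z|=p^{-s}}|F_1(z)|.
\]
The right-hand side is a norm on the polynomials of bounded degree, and the norms attached to $s$ and $s'$ are equivalent.
\end{proof}

\subsection{Reduction of Theorem \ref{global} to Theorem \ref{local}}
Since $\Gamma\backslash S_n$ has finite volume, $\|f\|_\infty\gg\|f\|_2$. We may therefore assume that $T$ is large.

Let $\ell$ be the length of a shortest non-zero vector of $\Lambda_g$. By packing, a ball of radius $R\ge\ell$ contains $O((R/\ell)^n)$ lattice points. Hence $E(g,s)\asymp\ell^{-ns}$ for $s>1$. Minkowski's theorem gives $\ell\ll1$, and so
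\begin{equation}\label{monotone}
\|f\|_2^2\ll I(s)\ll I(s')\qquad(1<s\le s').
\end{equation}

Now fix $\eta>0$, and put $s=1+\eta$ and $s'=1+2\eta$. Let $\Sigma$ consist of the primes that divide $q$ or satisfy $p^\eta<2$. In passing from $s$ to $s'$, every term of \eqref{logL} is at least halved. Thus $L^\Sigma(s')^2\le L^\Sigma(s)$. Using \eqref{unfold} and \eqref{monotone}, and then Lemma \ref{small} and \eqref{growth}, we obtain
\[
L^\Sigma(s')\le\frac{L^\Sigma(s)}{L^\Sigma(s')}\ll\frac{\Psi(s')\Psi_\Sigma(s')}{\Psi(s)\Psi_\Sigma(s)}\ll T^{N\eta}.
\]
The same four statements now give
\[
\|f\|_2^2\ll\Psi(s')\Psi_\Sigma(s')L^\Sigma(s')\ll T^{3N\eta}\,\|W\|_2^2\,\|W_\Sigma\|_\infty^2 .
\]
By Theorem \ref{local} and \eqref{period}, the right-hand side is $\ll T^{3N\eta-2c(n)}\|f\|_\infty^2$. Since $T^2\asymp\lambda$ and $\eta$ is arbitrary, Theorem \ref{global} follows.\qed

\begin{remark}
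Bounding an $L$-value by comparing it with its own square is a device of Iwaniec \cite{Iwaniec}, developed in higher rank by Molteni \cite{Molteni} and Brumley \cite{Brumley}. Passing to the logarithm and treating the small primes separately is in the spirit of Li \cite{Li}, who obtains a sharper bound from the functional equation and the Hadamard product. The operators $B_j$ are the usual ones from Jacquet's lemma.
\end{remark}

\section{Energy estimates}

Let $x$ be real, diagonal and traceless, and put $y_j=e^{x_j-x_{j+1}}$. Then $e^x$ is a scalar multiple of $a(y)$, and $d^\times y$ is a Lebesgue measure in $x$. On right $K$-invariant functions, the Casimir element $\sum_{j,l}E_{jl}E_{lj}$ acts as
\[
\sum_j(E_{jj}^2-2\rho_jE_{jj})+2\sum_{j<l}E_{jl}^2 .
\]
Its eigenvalue on $\pi_\mu$ is $-\|\mu\|^2-\|\rho\|^2$. It follows that $w(x)=\delta(y)^{-1/2}W(a(y))$ satisfies the familiar Toda equation
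\begin{equation}\label{toda}
-\nabla^2w+8\pi^2\|y\|^2w=\|\mu\|^2w,
\end{equation}
where $\nabla$ is the Euclidean gradient in $x$. Whenever $\Psi(s)$ is finite, we have the probability measure
\[
d\sigma_s=\Psi(s)^{-1}|w|^2\det a(y)^s\,d^\times y .
\]

\begin{prop}\label{energy}
For $1\le s\le s'$, the integral $\Psi(s)$ is finite, and
\begin{align}
\int\|y\|^2\,d\sigma_s&\ll T^2,\label{moment}\\
\Psi(s')&\ll T^{N(s'-s)}\Psi(s).\label{growth}
\end{align}
\end{prop}

\begin{proof}
Suppose that $\Psi(s)<\infty$. We use the identity that underlies Agmon's estimates \cite{Agmon}. Let $\chi$ be real, smooth and compactly supported. Multiply \eqref{toda} by $\chi^2\overline w$, integrate by parts and take real parts. This gives
\[
\int\|\nabla(\chi w)\|^2+8\pi^2\int\|y\|^2\chi^2|w|^2=\int\big(\|\mu\|^2\chi^2+\|\nabla\chi\|^2\big)|w|^2 .
\]
Take $\chi(x)=\chi_0(x/R)\det a(y)^{s/2}$, where $\chi_0$ is a fixed cutoff equal to $1$ near the origin. Since $\det a(y)=e^{-nx_n}$, both $\chi^2$ and $\|\nabla\chi\|^2$ are $O(\det a(y)^s)$, uniformly in $R\ge1$. Drop the first integral and let $R\to\infty$. Fatou's lemma gives \eqref{moment}.

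We have $\det a(y)\le\|y\|^N$. So for $0\le\eta\le2/N$, Jensen's inequality yields
\[
\frac{\Psi(s+\eta)}{\Psi(s)}\le\int\|y\|^{N\eta}\,d\sigma_s\le\Big(\int\|y\|^2\,d\sigma_s\Big)^{N\eta/2}\ll T^{N\eta}.
\]
By (A) we have $\Psi(1)<\infty$. Iterating the last bound proves both the finiteness assertion and \eqref{growth}.
\end{proof}

\section{Proof of Theorem \ref{local}}

\subsection{The determinant as a differential operator}
For $\xi\in M_n(\R)$, let $Q(\xi)$ be the determinant of the matrix with rows
\[
e_n,\quad e_n\xi,\quad\dots,\quad e_n\xi^{n-1}.
\]
This is a homogeneous polynomial of degree $N$. For $g\in P$ we have $e_n(g^{-1}\xi g)^j=e_n\xi^jg$, so that $Q(g^{-1}\xi g)=\det(g)Q(\xi)$.

Identify $X\in\g$ with the linear form $\xi\mapsto\tr(\xi X)$. Then $Q$ becomes an element of the symmetric algebra of $\g$, on which $\Ad(g)$ acts by the substitution $\xi\mapsto g^{-1}\xi g$. Let $D$ be the image of $Q$ in the enveloping algebra under symmetrization. As symmetrization commutes with $\Ad$,
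\begin{equation}\label{semi}
\Ad(g)D=\det(g)\,D\qquad(g\in P).
\end{equation}
For example, $D=-E_{12}$ when $n=2$. We compute the action of $D$ in the two models of $\pi_\mu$.

\begin{lem}\label{kirillov}
There is a constant $\gamma$, depending only on $n$, such that $(DW)(g)=\gamma\det(g)W(g)$ for all $g\in P$.
\end{lem}

\begin{proof}
Call $l-j$ the height of $E_{jl}$. Order the $E_{jl}$ by decreasing height, and expand $D$ in the corresponding Poincar\'e--Birkhoff--Witt basis. Each monomial has at most $N$ factors. Conjugation by $a(t,\dots,t)\in P$ multiplies $E_{jl}$ by $t^{l-j}$, and by \eqref{semi} it multiplies $D$ by $t^N$. So each monomial has total height $N$. Consequently, either its leftmost factor has height at least $2$, or it consists of exactly $N$ factors of height $1$.

Let $W'$ be any smooth function with $W'(ug)=\psi(u)W'(g)$. Then $(E_{jl}W')(1)$ equals $0$ if $l-j\ge2$, and $2\pi i\,W'(1)$ if $l-j=1$. The same holds for all derivatives of $W'$. So at the identity, monomials of the first kind give $0$, and those of the second kind give $(2\pi i)^NW'(1)$. Thus $(DW')(1)=\gamma W'(1)$, with $\gamma$ depending only on $n$. Taking $W'=W(\,\cdot\,g)$ and using \eqref{semi}, we find
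\[
(DW)(g)=\big((\Ad(g)D)W'\big)(1)=\gamma\det(g)W(g).\qedhere
\]
\end{proof}

\begin{lem}\label{induced}
Under the hypotheses of Theorem \ref{local}, we have $\|Dv_\mu\|\gg T^N$.
\end{lem}

\begin{proof}
Let $k\in K$ and $X\in\g$. Then $H(k)=0$, and $(XH)(k)$ is the diagonal part of $kXk^{-1}$. By the chain rule, uniformly in $k$,
\[
(X_1\cdots X_Nv_\mu)(k)=i^N\prod_{j=1}^N\tr(k^{-1}\mu k\,X_j)+O(T^{N-1})
\]
for fixed $X_1,\dots,X_N\in\g$. Hence $(Dv_\mu)(k)=i^NQ(k^{-1}\mu k)+O(T^{N-1})$. The rows defining $Q(k^{-1}\mu k)$ are $(k_{1n}\mu_1^j,\dots,k_{nn}\mu_n^j)\,k$ for $0\le j<n$. Vandermonde's formula gives
\[
|Q(k^{-1}\mu k)|=|k_{1n}\cdots k_{nn}|\prod_{j<l}|\mu_j-\mu_l| .
\]
The first factor is a fixed non-zero element of $L^2(K)$, and the second is $\gg T^N$ by \eqref{reg}.
\end{proof}

\subsection{Conclusion of the proof}
By Lemma \ref{kirillov}, fact (A) and Lemma \ref{induced},
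\[
|\gamma|^2\int\det a(y)^2\,d\sigma_1=\frac{\|DW\|_2^2}{\|W\|_2^2}=\|Dv_\mu\|^2\gg T^{2N}.
\]
In particular $\gamma\neq0$. Since $n\ge2$, Jensen's inequality gives
\begin{equation}\label{lower}
\Psi(n+1)=\|W\|_2^2\int\det a(y)^n\,d\sigma_1\gg T^{nN}\|W\|_2^2 .
\end{equation}
By \eqref{moment} and Chebyshev's inequality, there is $C=C(n)$ such that at least half of the mass of $\sigma_{n+1}$ lies in $\|y\|\le CT$. Therefore
\begin{equation}\label{upper}
\Psi(n+1)\le2\|W\|_\infty^2\prod_{j=1}^{n-1}\int_0^{CT}y_j^{\,j(n+1)-j(n-j)}\,\frac{dy_j}{y_j}\ll T^{(n+1)N-h}\|W\|_\infty^2 .
\end{equation}
Comparing \eqref{lower} with \eqref{upper}, we obtain $\|W\|_\infty^2\gg T^{h-N}\|W\|_2^2$. This is Theorem \ref{local}.\qed

\begin{remark}
The polynomial $Q$ is the classical semi-invariant of the affine group; see Dixmier \cite{Dixmier} and Ra\"{\i}s \cite{Rais}. On a symmetric tridiagonal matrix with off-diagonal entries $y_j$, it equals $\pm\det a(y)$. Equating this with the Vandermonde expression gives an identity used by Dumitriu and Edelman \cite{DE} in random matrix theory. Lemmas \ref{kirillov} and \ref{induced} are operator versions of the two sides of that identity. Weighing degree against height, as in Lemma \ref{kirillov}, is a technique found in Kostant \cite{Kostant}, and Lemma \ref{induced} is an elementary case of the symbol calculus of the orbit method \cite{NV}.

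As a check, Stade's formula shows that $\Psi(3)/\Psi(1)$ is a constant multiple of $\prod_{j<l}(1+(\mu_j-\mu_l)^2)$. The two lemmas recover the leading term of this product, which is all that the theorem requires.
\end{remark}

\end{document}
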